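\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\C{\mathbb C}
\def\eb{\varepsilon}\def\px{\partial_x}\def\Dt{\partial_t}
\def\n{\mathbf n}\def\p{\mathbf p}
\def\Ree{\operatorname{Re}}\def\Imm{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Large dispersion and attractor dimension]{Large dispersion, resonances and attractors: unbounded dimension for the Kuramoto-Sivashinsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Strong dispersion is commonly expected to simplify the dynamics of the Kuramoto-Sivashinsky equation. We show that its effect on the global attractor is the opposite. On a fixed periodic domain, for a Baire generic large value of the anti-diffusion coefficient, the dimension of the attractor tends to infinity with the dispersion coefficient $L$, although the number of linearly unstable modes does not change. Thus no finite system of ODEs describes the attractor in the limit $L\to\infty$. The cause is an infinite cascade of resonances between the KdV frequencies, each of which keeps one more damped mode excited and creates one more unstable direction. We also prove that the dimension is always $O(L^{1/10})$, and that the largest Lyapunov exponent has the exact order $L^{1/2}$ for every large anti-diffusion coefficient.
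\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s1}
A large skew-symmetric term makes the solutions of a dissipative equation oscillate rapidly, and one expects the long-time dynamics to follow a simpler averaged system. Kostianko, Titi and Zelik \cite{KTZ} tested this expectation on three equations. For two complex Ginzburg-Landau equations (their Paradigms I and II), the attractors converge to the attractor of an averaged equation, and this limit lies in the span of finitely many Fourier modes. Their third example is the Kuramoto-Sivashinsky equation
\begin{equation}\label{KS}
\Dt u=-\px^4u-a\px^2u+u\px u+L\px^3u
\end{equation}
for real $2\pi$-periodic functions of zero mean. For $a>1$ its global attractor $\mathcal A(a,L)$ has size of order $L$ (Paradigm III). What the attractor looks like at this scale was left open.

The substitution $u(t,x)=-6Lq(Lt,-x)$ turns \eqref{KS} into a perturbed KdV equation,
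\begin{equation}\label{KdV}
\Dt q=-\px^3q+6q\px q+\eb Pq,\qquad P=-\px^4-a\px^2,\quad \eb=1/L.
\end{equation}
Simulations going back to Kawahara \cite{Kaw} show that for large $L$ chaos gives way to trains of travelling pulses, see also \cite{CDK,APS}. Ercolani, McLaughlin and Roitner \cite{EMR} studied these waves, and the transients leading to them, by means of the KdV spectral transform. The existence of the waves is proved in \cite{EMR,Oga} and their stability is treated in \cite{JNRZ,Bar}. Averaging theorems for perturbations of KdV are known in the presence of noise \cite{KuP} and, for smoothing perturbations, for typical initial data \cite{Hu}. All this suggests that, for fixed $a$, the attractor is eventually described by finitely many KdV modes, as in the first two paradigms. To our knowledge, this has been neither proved nor disproved. (The dependence on $a$ at $L=0$ is a different problem, see \cite{GJO,IKX}.)

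The purpose of this paper is to disprove it. A \emph{modulated travelling wave} is a solution such that $u(t+T,x)=u(t,x+x_0)$ for some $T>0$ and $x_0$.

\begin{theorem}\label{main}
There exist $a_0$ and open dense sets $\mathcal O_N\subset(a_0,\infty)$, $N\ge1$, with $\mathcal O_1=(a_0,\infty)$, such that the following holds. For every $a\in\mathcal O_N$ there is $c>0$ such that, for all sufficiently large $L$, equation \eqref{KS} has a modulated travelling wave with at least $N$ Lyapunov exponents larger than $c\sqrt L$. In particular, $\mathcal A(a,L)$ contains an $N$-dimensional disc, and
$$
\lim_{L\to\infty}\dim\mathcal A(a,L)=\infty
$$
for every $a$ in the residual set $\bigcap_N\mathcal O_N$.
\end{theorem}

Here the dimension may be topological, Hausdorff or fractal. So, for these $a$, there is no inertial manifold, and no continuous embedding of the attractor in a Euclidean space, whose dimension is independent of $L$. We complement this by upper bounds.

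\begin{theorem}\label{upper}
For every $a$ there is $C$ such that, for all $L\ge1$, the Lyapunov exponents on $\mathcal A(a,L)$ do not exceed $C\sqrt L$, and its fractal dimension does not exceed $CL^{1/10}$.
\end{theorem}

The usual energy method gives $CL$ and $CL^{1/4}$. By Theorem \ref{main}, the order $\sqrt L$ is exact for all $a>a_0$. The proof of Theorem \ref{main} has three ingredients.

{\bf Locking.} We start from a two-phase KdV solution on which the perturbation balances on average. For a dense set of $a$, some high mode is in resonance with it. Near such $a$ this mode can lock to the resonance, with an amplitude that is tiny but independent of $\eb$. Its phase then obeys a pendulum equation, and we place it at the saddle. This is the classical capture into resonance \cite{AKN}.

{\bf Cascade.} The locked solution still has only two phases, so the construction can be repeated on a smaller interval of $a$, indefinitely.

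{\bf Non-vanishing.} Each step requires certain exponentially small resonant terms to be non-zero. Following the method of Darboux and Poincar\'e \cite[Ch.~VI]{Poi}, we compute them from a complex singularity. At every step this singularity is a collision of three poles, modelled on the rational solution $-2\px^2\log(x^3+12t)$ of \cite{AMM}. One computation with Airy integrals therefore serves the whole cascade.

Section \ref{s2} collects the facts on KdV that we need. Theorem \ref{upper} is proved in Section \ref{s3}. Locked states are introduced in Section \ref{s4}, and the cascade is built in Section \ref{s5}. In Section \ref{s6} we return to finite $L$ and prove Theorem \ref{main}.

\section{Preliminaries}\label{s2}
In this section we recall the integrable structure of KdV and derive two identities for resonant tori. Let $H^s$ be the Sobolev space of real $2\pi$-periodic functions of zero mean. We write $\langle\cdot\rangle$ for the mean in $x$, and take gradients with respect to $\langle f,g\rangle=\langle fg\rangle$. Let $h^s$ be the space of complex sequences with the norm $\|z\|_s^2=\sum_{n\ge1}n^{2s+1}|z_n|^2$. The following facts hold for all integers $s\ge0$.

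(B1) \cite{KP} There is a real-analytic symplectic diffeomorphism $\Psi:H^s\to h^s$, $q\mapsto z$, with these properties. Put $I_n=|z_n|^2$, $\theta_n=\arg z_n$ and $D_n=\partial/\partial\theta_n$. Then $D_nq=\px\nabla I_n$, and the shifts in $x$ and the KdV flow act as $\theta_n\mapsto\theta_n+nx+\omega_n(I)t$. The $n$th gap of $-\px^2+q$ is open if and only if $I_n>0$.

(B2) \cite{KST} Let $\mathcal Fq=(\hat q_n/\sqrt n)$. The maps $\Psi-\mathcal F:H^s\to h^{s+1}$ and $\Psi^{-1}-\mathcal F^{-1}:h^s\to H^{s+1}$ are analytic.

(B3) \cite{KM} The map $I\mapsto(\omega_n-n^3)$ is analytic from the positive cone of $\ell^2$ to $\ell^2$, and the symmetric operator $d\omega+6\,\mathrm{Id}$ is compact.

Consequently, \eqref{KdV} takes the form
\begin{equation}\label{z}
\dot z_n=(i\omega_n+\eb\gamma_n)z_n+\eb R_n(z),\qquad\gamma_n=an^2-n^4,
\end{equation}
where $R:h^s\to h^{s-3}$ is analytic for $s\ge4$. The actions satisfy $\dot I_l=\eb F_l$, where
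\begin{equation}\label{F}
F_l=\langle\nabla I_l,Pq\rangle=\langle D_lq,(\px^3+a\px)q\rangle.
\end{equation}

Suppose now that the set $S$ of open gaps is finite. We regard $I$, $\theta$, $\omega$ as vectors indexed by $S$, and put $\n=(l)_{l\in S}$. We use the following classical facts, see \cite{IM,BBEIM,BK} and, for the degeneration in (T3), \cite[Ch.~III]{Fay}.

(T1) One has $q=-2\px^2\log\Theta(\n x+\theta)$, where $\Theta(\theta)=\sum_{\nu\in\Z^S}e^{-\nu\cdot B\nu/2+i\nu\cdot\theta}$. The matrix $B=B(I)$ is real and positive definite, and $2\pi\Z^S+iB\Z^S$ is the period lattice of the spectral curve.

(T2) Let $p=\lambda^{1/2}+O(\lambda^{-3/2})$ and $\varpi=4\lambda^{3/2}+O(\lambda^{-1/2})$ be the quasi-momentum and the quasi-energy. These Abelian integrals have zero $a$-periods, and their $b$-periods are $\n$ and $\omega$. At a closed gap $\lambda_n=n^2/4+O(n^{-2})$ one has $2p=n$, $2\varpi=\omega_n$ and $p'>0$.

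(T3) When a closed gap $n$ is opened, the theta function becomes
$$
\Theta(\theta)+c\big(z_n\Theta(\theta+A_n)+\bar z_n\Theta(\theta-A_n)\big)+O(|z_n|^2),\qquad c=c_n(I)>0,
$$
locally uniformly in $\theta\in\C^S$. Here $A_n$ is twice the Abel image of $\lambda_n$ with base point $\infty$, so that
\begin{equation}\label{An}
A_n=\frac{4i}n\,\n+\frac{4i}{3n^3}\,\omega+O(n^{-5}).
\end{equation}

We next introduce the resonances. Fix an integer $K\ge2$ and set
$$
\xi=\theta_1,\quad\vartheta=\theta_K-K\theta_1,\quad\Omega=\omega_K-K\omega_1,\quad\rho_n=(\omega_n-n\omega_1)/\Omega.
$$
Let $S$ contain $1$ and $K$, and let an integer $j_l$ be given for each $l\in S\setminus\{1,K\}$. For these $l$ put
$$
\varphi_l=\theta_l-l\xi-j_l\vartheta,\qquad y_l=\omega_l-l\omega_1-j_l\Omega,
$$
and let $\Sigma=\{I\in(0,\infty)^S:y=0,\ \Omega>0\}$. If $I\in\Sigma$, then $\varphi$ is constant along the KdV solution. The solution is thus a function on the torus $\{(\xi,\vartheta)\}$, on which $\px=\partial_\xi$ and $\Dt=\omega_1\partial_\xi+\Omega\partial_\vartheta$. We denote by $\bar F(I,\varphi,a)$ the mean of $(F_l)_{l\in S}$ over $(\xi,\vartheta)$. By \eqref{F},
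\begin{equation}\label{nF}
\n\cdot F=\langle aq_x^2-q_{xx}^2\rangle,\qquad\text{so}\qquad\n\cdot\partial_a\bar F>0.
\end{equation}

\begin{lemma}\label{kodama}
For $I\in\Sigma$ we have $\n\cdot\partial_\varphi\bar F=0$.
\end{lemma}
\begin{proof}
The computation is the one behind Kodama's normal form \cite{Kod}. Let $G=\nabla I_l$ and let $[\phi]$ be the mean of $G\phi$ over the torus. By \eqref{nF}, we have to show that $[aq'''+q^{(5)}]=0$, where the prime is $\px$. Since $D_l$ annihilates the first three KdV integrals,
$$
[q']=[q'''-6qq']=[q^{(5)}-10qq'''-20q'q''+30q^2q']=0.
$$
Put $\mathcal L\phi=\Dt\phi+\phi'''-6(q\phi)'$. Integrating $\mathcal LG'=0$ in $x$ gives $\Dt G+G'''-6qG'=-6\langle qD_lq\rangle=0$. Hence $[\mathcal L\phi]=0$ for every $\phi$. Now
\begin{gather*}
\mathcal Lq=-6qq',\qquad\mathcal Lq''=12q'q'',\qquad\mathcal L(q^2)=6q'q''-6q^2q',\\
\mathcal L(q'\px^{-1}q)=3qq'''+3q'q''-3q^2q'-3\langle q^2\rangle q'.
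\end{gather*}
So $[qq']=[q'q'']=[q^2q']=[qq''']=0$, and then $[q''']=[q^{(5)}]=0$.
\end{proof}

Let $\mathcal H=(\partial\omega_l/\partial I_m)_{l,m\in S}$. Where $\mathcal H$ is invertible, $\Sigma$ is a surface with local coordinates $U=1/\Omega$ and $V=\omega_1/\Omega$.

\begin{lemma}\label{rot}
On this surface, for every $n\notin S$,
$$
d\rho_n=\frac{4\lambda_n\,dU-dV}{p'(\lambda_n)},\qquad\text{and}\quad \frac1{p'(\lambda_n)}\sim n\quad\text{as }n\to\infty.
$$
\end{lemma}
\begin{proof}
We argue as in Whitham theory \cite{FFM,Kri}. The periods of $p$ and of $\rho=2(U\varpi-Vp)$ are constant on $\Sigma$. So their variations $\delta p$, $\delta\rho$ along $\Sigma$ at fixed $\lambda$ are odd meromorphic functions on the curve, and $W=p'\delta\rho-\rho'\delta p$ is rational in $\lambda$. At a finite branch point $e$, both $\delta p+p'\delta e$ and $\delta\rho+\rho'\delta e$ are $O(|\lambda-e|^{1/2})$. Thus $W$ has no finite poles, and the expansions at infinity give $W=4\lambda\,\delta U-\delta V$. Finally, $\rho_n=\rho(\lambda_n)$ and $p(\lambda_n)$ is constant, so $\delta\rho_n=W(\lambda_n)/p'(\lambda_n)$.
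\end{proof}

\section{Global attractors}\label{s3}
In this section we obtain the upper bounds. The linearized KdV flow is a shear, and we weaken the shear by giving the weight $\eb^{-1/2}$ to the variations of the actions.

\begin{proof}[Proof of Theorem \ref{upper}]
By \cite{KTZ}, the attractors of \eqref{KdV} are smooth, and are bounded in $H^0$ uniformly in $\eb\le1$. Let $\mathcal E_s=\langle\frac12(\px^sq)^2+\dots\rangle$ be the $s$th polynomial KdV integral. Then $\eb^{-1}\frac d{dt}\mathcal E_s$ equals $-\|\px^{s+2}q\|^2+a\|\px^{s+1}q\|^2$ plus integrals of monomials of degree $d\ge3$ containing at most $2s+8-2d$ derivatives. By the Gagliardo-Nirenberg inequality, such an integral is bounded by $C+C\|\px^{s+2}q\|^{\beta}$ with $\beta=\max\{0,2-\frac{3(d-2)}{2(s+2)}\}<2$. In the same way, $\mathcal E_s$ is comparable to $\|\px^sq\|^2$ up to additive constants. Hence $\frac d{dt}\mathcal E_s\le\eb(C-c\,\mathcal E_s)$. So the attractors are uniformly bounded in every $H^s$, and their union is precompact in every $H^s$.

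Put $\mu=\sqrt\eb$. Given a solution $\delta z$ of the linearization of \eqref{z} on the attractor, let $\mu E_n=2\Ree(\bar z_n\delta z_n)$. Then
\begin{equation}\label{var}
\begin{aligned}
\delta\dot z_n&=(i\omega_n+\eb\gamma_n)\delta z_n+\eb\,dR_n\delta z+i\mu z_n(d\omega\,E)_n,\\
\dot E_n&=2\eb\gamma_nE_n+2\mu\Ree(\bar R_n\delta z_n+\bar z_n\,dR_n\delta z).
\end{aligned}
\end{equation}
Consider this system in $h^4\times\ell^2$. The term $i\omega_n$ is skew-symmetric. The term with $\eb\,dR$ is absorbed by the damping, since $|(dR\,\delta z,\delta z)_4|\le C\|\delta z\|_5\|\delta z\|_6$. The terms with the factor $\mu$ define an operator of trace norm at most $C\mu$, since $z_n$ and $R_n$ decay faster than any power of $n$. Therefore the trace of the generator over any $d$-dimensional subspace is at most $C\mu+\eb(Cd-cd^5)$.

The embedding $\delta q\mapsto(\delta z,E)$ of $H^4$ is bounded above and below uniformly in time. Hence, in the time scale of \eqref{KS}, the sum of the first $d$ uniform Lyapunov exponents is at most $C'\sqrt L-c'd^5$. The case $d=1$ is the first assertion. The second follows from the volume contraction theorem \cite[Ch.~V]{Tem}.
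\end{proof}

\section{Locked states}\label{s4}
A \emph{locked state} is a pair $(I,\varphi)$ with $I\in\Sigma$ and $\bar F(I,\varphi,a)=0$. In this section we list the properties that the cascade will reproduce, and find a first family of states that has them.

For $I\in\Sigma$ and fixed $\varphi$, let $\tau(\xi,\vartheta)=\Theta(\theta)$. This function is holomorphic on $(\C/2\pi\Z)^2$. Let $\vartheta=g(\xi)$ be a non-constant simple zero of $\tau(\xi,\cdot)$, and suppose that $g'$ vanishes at $\xi_*$ to order $d\ge1$. On $\{\tau=0\}$, the bilinear form of the KdV equation reduces to
$$
3\tau_{xx}^2=\tau_x(\tau_t+4\tau_{xxx}).
$$
Along the curve, $\tau_x$ and $\tau_{xx}$ vanish to orders $d$ and $d-1$, while $\tau_t\ne0$ at $\xi_*$. This forces $d=2$ and $\tau_{xxx}=\tau_t/2$ at $\xi_*$. So, with $x$ and $t$ measured from this point,
\begin{equation}\label{cubic}
\begin{gathered}
\tau=\mathrm{const}\cdot\big(t+\tfrac1{12}x^3+O(|x|^4+|xt|+|t|^2)\big),\\
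g(\xi)-g(\xi_*)\sim-\tfrac\Omega{12}(\xi-\xi_*)^3.
\end{gathered}
\end{equation}

\begin{definition}\label{cuspdef}
The pair $(I,\varphi)$ has a \emph{dominant cusp} if there are a closed piecewise smooth curve $\Gamma\subset\C/2\pi\Z$, a point $\xi_*\in\Gamma$, a simple zero $g$ holomorphic near $\Gamma$, and a number $\sigma>\Imm g(\xi_*)$, such that:

1) in $\{\tau\ne0\}$, the real torus is homologous to the sum of $\Gamma\times\{\Imm\vartheta=\sigma\}$ and a thin tube around the graph of $g|_\Gamma$;

2) $g'(\xi_*)=0$, and $\Imm g>\Imm g(\xi_*)$ on $\Gamma\setminus\{\xi_*\}$;

3) near $\xi_*$, $\Gamma$ consists of the two rays $\arg(\xi-\xi_*)=-\pi/6,\,-5\pi/6$.

\noindent In this case we define $v\in\C^S$ by $v_l=D_l\Theta/\tau_t$, evaluated at $(\xi_*,g(\xi_*))$. Note that
\begin{equation}\label{v}
\n\cdot v=0,\qquad\omega\cdot v=1.
\end{equation}
\end{definition}

By \eqref{cubic}, $\Imm(g(\xi)-g(\xi_*))\ge c|\xi-\xi_*|^3$ on $\Gamma$. A dominant cusp persists, with uniform constants, if $\tau$ is replaced by the function $\tilde\tau$ of another resonant KdV solution, close to $\tau$ on a large compact set. Indeed, $\tilde g'$ has two zeros near $\xi_*$. They must coincide, since $d=2$, and it suffices to translate $\Gamma$ so that it passes through them.

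\begin{definition}
A \emph{good branch of order} $N=|S|-2$ is a family of locked states, analytic in $a$ on an open interval, such that for each $a$:

(G1) the matrix $\mathcal J=\partial(\bar F,y)/\partial(I,\varphi)$ is invertible;

(G2) $\mathcal H$ is negative definite;

(G3) the $N\times N$ matrix $M=\partial_Iy\,\partial_\varphi\bar F$ has simple positive eigenvalues;

(G4) there is a dominant cusp, and $\Ree v$ is not in the range of $\partial_\varphi\bar F$;

(G5) $\n\cdot(\partial_I\bar F)\mathcal H^{-1}\n\ne0$.
\end{definition}

Conditions (G1) and (G3) will give the existence and the instability of the waves. The other three drive the induction.

\begin{proposition}\label{base}
If $K$ is large, there is a good branch of order $0$.
\end{proposition}
\begin{proof}
Here $S=\{1,K\}$, and we label the two gaps by $1$ and $2$. There are no variables $\varphi$, so (G3) is void. By \eqref{v}, (G4) only asks for a dominant cusp.

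{\it Step 1. There is a dominant cusp whenever $B_{12}>0$.} By Riemann's theorem, $\{\Theta=0\}$ is the Abel image of the curve, shifted by an odd half-period $\theta_*$ with imaginary part $\frac12B(1,1)$. Cut the $\lambda$-plane along the two gaps and the half-line below the spectrum. On the two sheets, the imaginary part of the Abel map is harmonic, with boundary values $0$ on the half-line and $\pm\frac12Be_l$ on the $l$th gap. So it equals $\pm\frac12Bh$, where $h_1,h_2$ are the harmonic measures of the gaps. Since $h_l\ge0$ and $h_1+h_2\le1$, the function $\Theta$ does not vanish when $\Imm\theta$ lies in the hexagon
$$
\mathcal X=\{\tfrac12B\eta:\ |\eta_1|<1,\ |\eta_2|<1,\ |\eta_1+\eta_2|<1\}.
$$
Let $\beta=\frac12B(-1,1)$, a vertex of $\mathcal X$. Since $B_{12}>0$, we have $\beta-(0,\delta)\in\mathcal X$ and $\beta+(0,\delta)\in\mathcal X+2\beta$ for all small $\delta>0$. By quasi-periodicity, $\Theta$ has no zeros over $\mathcal X+2\beta$ either. Its winding number in $\theta_2$ is $0$ over $\mathcal X$ and $-1$ over $\mathcal X+2\beta$.

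Move the real torus to $\Imm\theta=\beta-(0,\delta)$ and then to $\beta+(0,\delta)$. For each $\xi$ on the circle $\Imm\xi=\beta_1$, we cross exactly one zero $g(\xi)$. It is simple, and $\Imm g$ is constant, so $g'$ is real on this circle. The differential of the Abel map is proportional to $\lambda\n+\mathbf c$, where $\mathbf c$ is not parallel to $\n$. Hence $g'$ vanishes only at the image $\theta_*$ of $\lambda=\infty$, which lies on our curve modulo periods. By \eqref{cubic}, $g'<0$ on the rest of the circle. Pushing that part slightly downwards gives $\Gamma$.

{\it Step 2. Parameters.} Rescale $x$ so that the wavenumbers become $k=(\kappa,1)$ with $\kappa=1/K$, and $a$ becomes $\hat a=a/K^2$. This does not affect (G1)--(G5). Put $Q_l=e^{-B_{ll}}$ and $\Delta=B_{12}$. As $I\to0$, we have $Q\to0$ and $\tanh(\Delta/4)\to\kappa$. The relation $k\cdot\nabla\Theta(\theta_*)=0$ from Step 1 reads
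$$
\sum_{\nu\in(\Z+\frac12)^2}\sin(\pi\nu_1)(\kappa\nu_1+\nu_2)\,Q_1^{\nu_1^2/2-1/8}Q_2^{\nu_2^2/2-1/8}e^{-\Delta\nu_1\nu_2}=0.
$$
(The other odd half-period with the same imaginary part would give $\tanh(\Delta/4)=1/\kappa$ at $Q=0$.) Near the origin, this defines an analytic function $\Delta=4\kappa(1+O(Q_2+\kappa^2))$ of $(Q,\kappa)$, odd in $\kappa$.

Let $\log\Theta=\sum_m\ell_me^{im\cdot\theta}$. The action $I_l$ is a period of the Liouville form, that is, the mean of $\frac12\langle\px^{-1}D_lq,q\rangle$ over the torus. Together with \eqref{F}, this gives
\begin{equation}\label{series}
I_l=2\sum_mm_l(k\cdot m)^3\ell_m^2,\qquad
\bar F_l=4\sum_mm_l(k\cdot m)^5\big(\hat a-(k\cdot m)^2\big)\ell_m^2.
\end{equation}
These series are analytic in $(Q,\kappa)$ near $0$. They are odd in $\kappa$ for $l=1$ and even for $l=2$. Moreover, $\ell_m^2$ is divisible by $Q_1^{|m_1|}Q_2^{|m_2|}$, and also by $\kappa^2$ if $m_1m_2\ne0$. So $Q\mapsto(I_1/\kappa^3,I_2)=4Q+O(|Q|^2)$ is a diffeomorphism near $0$, uniformly in $\kappa$. It follows that, in a small box $(0,Q_0)^2$ independent of $\kappa$, the set of those $Q$ that come from two-gap tori is open, closed and non-empty. Thus it is the whole box.

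{\it Step 3. Expansions.} Put $Q_2=\kappa^2Y$ and $\hat a=1+\kappa^2\alpha$, with $Y$ and $\alpha$ bounded. Let $\Lambda(\theta_1)=\sum c_ne^{in\theta_1}$ be $\log\Theta$ at $Q_2=0$, and let $s_j=\sum_{n\ge1}n^jc_n^2$. Then $s_4=Q_1+O(Q_1^2)$ and $s_6/s_4=1+12Q_1+O(Q_1^2)$. To first order in $\sqrt{Q_2}$, the coefficient of $e^{i\theta_2}$ in $\log\Theta$ is $\sqrt{Q_2}\,e^{\Lambda(\theta_1+i\Delta)-\Lambda(\theta_1)}$. So, to leading order in $\kappa$ and for $n\ne0$,
$$
\ell_{n,0}=c_n,\quad\ell_{0,1}=\sqrt{Q_2},\quad\ell_{0,2}=-Q_2/2,\quad\ell_{n,1}=-4\kappa\sqrt{Q_2}\,nc_n.
$$
Inserting this in \eqref{series} and using the parity in $\kappa$, we get
\begin{align*}
I_1&=4\kappa^3\big(s_4+O(\kappa^2)\big),&\bar F_1&=8\kappa^5\big(s_6-64Ys_4+O(\kappa^2)\big),\\
I_2&=4\kappa^2\big(Y+O(\kappa^2)\big),&\bar F_2&=8\kappa^4Y\big(\alpha-48Y+O(\kappa^2)\big).
\end{align*}
All remainders are analytic and may be differentiated. Let $Q_1$ range over a fixed interval of small positive numbers, and let $\kappa$ be small. We obtain a branch of non-degenerate zeros of $\bar F$, on which $\alpha$ and $48Y$ both equal $\frac34s_6/s_4+O(\kappa^2)$. This is (G1).

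The frequencies are found from $(\omega\cdot m-(k\cdot m)^3)\hat q_m=3(k\cdot m)(\widehat{q^2})_m$, where $\hat q_m=2(k\cdot m)^2\ell_m$. The choice $m=(0,1)$ gives $\omega_2=1-24\kappa^2Y+O(\kappa^3)$. The coefficient of $e^{i\theta_2}$ in $q$ equals, up to a constant factor of order $\kappa$,
$$
(1-i\kappa\partial_{\theta_1})^2e^{\Lambda(\theta_1+i\Delta)-\Lambda(\theta_1)}+O(\kappa^3)=e^{4i\kappa\Lambda'}+O(\kappa^3).
$$
Its modulus is constant up to $O(\kappa^3)$. Hence the harmonics with $m_2\ne0$ contribute $O(\kappa^5)$ to $(\widehat{q^2})_{(1,0)}$, and $\omega_1=\kappa^3(1-24Q_1+O(Q_1^2+\kappa))$. So the diagonal entries of $\mathcal H$ are $-6+O(Q_1+\kappa)$ and the other entries are $O(\kappa)$. This is (G2). Finally,
$$
\partial_I(k\cdot\bar F)=(0,-96\kappa^2Y)+O(\kappa^3),\qquad\mathcal H^{-1}k=(0,-\tfrac16)+O(\kappa),
$$
which gives (G5).
\end{proof}

From now on $K$ is fixed.

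\section{The cascade of resonances}\label{s5}
The aim of this section is to raise the order of a good branch by one. We first locate the resonances. Differentiate $\n\cdot\bar F=0$ along the branch. By \eqref{nF} and Lemma \ref{kodama} we get $dI/da\ne0$, so $(dU/da,dV/da)\ne0$. Every interval contains a compact subinterval on which $dU/da$ either never vanishes or vanishes identically. By Lemma \ref{rot}, uniformly on this subinterval and for large $n$,
\begin{equation}\label{speed}
|d\rho_n/da|\asymp n^3\qquad\text{or}\qquad|d\rho_n/da|\asymp n,\quad\text{respectively.}
\end{equation}
So, given $\bar a$ inside it, there are $a_n\to\bar a$ such that $j_n=\rho_n(a_n)$ is an integer. Note that $j_n\sim n^3/\Omega$.

We add the index $n$ to $S$ and mark the objects of the enlarged system by a tilde. The new variable is $\zeta=z_ne^{-i(n\xi+j_n\vartheta)}$. Up to cubic terms in $\zeta$,
\begin{equation}\label{exp}
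\begin{aligned}
\tilde F_l&=\bar F_l+\Ree(b_l\zeta)+O(n^5|\zeta|^2),\qquad l\in S,\\
\tilde F_n&=\Ree(f\zeta)-2n^4|\zeta|^2+O(n^3|\zeta|^2).
\end{aligned}
\end{equation}
Here $\tilde F$ is the new averaged field, and $b$, $f$ depend on $(I,\varphi,a)$. The first line holds because $F_l$ is analytic on $h^2$ by \eqref{F}. For the same reason, $b$ and its derivatives are $O(n^{5/2})$. The second line follows from \eqref{z}, which also shows that $f$ and its derivatives decay faster than any power of $n$.

\begin{lemma}\label{airy}
At $a=a_n$ we have $f\ne0$ for all large $n$, and
$$
b/f=-C_*n^3(v+o(1)),
$$
where $v$ is taken at $\bar a$ and $C_*>0$ is an absolute constant.
\end{lemma}
\begin{proof}
Let $\mathcal B(\phi,\psi)$ be the mean of $4\phi\,(\px^7+a\px^5)\psi$ over the torus. This form is antisymmetric, and $\bar F_l=\mathcal B(D_l\ell,\ell)$ with $\ell=\log\Theta$. Put $W=\Theta(\theta+A_n)/\Theta(\theta)$ and $\mathbf e=e^{i(n\xi+j_n\vartheta)}$. By (T3),
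$$
f=2ic\,\mathcal B(\mathbf eW,\ell),\qquad b_l=2c\big(\mathcal B(\mathbf eD_lW,\ell)-\mathcal B(\mathbf eW,D_l\ell)\big).
$$
Deform the torus as in Definition \ref{cuspdef}, with a tube of radius $n^{-3}$. Let $\mathbf e_*$ be the value of $\mathbf e$ at the cusp. The cycle with $\Imm\vartheta=\sigma$ contributes $O(e^{-cn^3})|\mathbf e_*|$.

On the tube we measure $x,t$ from the cusp and set
$$
x=2iX/n,\qquad t=T/(in^3),\qquad Z=T+\tfrac23X^3.
$$
By \eqref{cubic}, $n^3\tau$ converges to a multiple of $Z$. By \eqref{An}, the shift by $A_n$ becomes $(X,T)\mapsto(X+2,T-\frac43)$. Thus
$$
\mathbf e/\mathbf e_*\to e^{T-2X},\qquad W\to W_0=1+4(X+1)^2/Z,
$$
and $n^{-3}D_l$ acts on $W$ and $\ell$ as $iv_l\partial_T$ in the limit.

To pass to the limit in the integrals, put $d=1+n|\xi-\xi_*|$. On the whole tube, $|\tau|\asymp n^{-3}$, $|\px^k\tau|\le C(d/n)^{3-k}$ for $k=1,2$, and $|\mathbf e/\mathbf e_*|\le Ce^{Cd-cd^3}$. So the rescaled integrands are dominated by $Cd^Ce^{Cd-cd^3}$. The term $a\px^5$ disappears in the limit. Up to a common non-zero factor, we obtain
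$$
\mathcal B(\mathbf eW,\ell)\to\mathcal I_0,\qquad n^{-3}\mathcal B(\mathbf eW,D_l\ell)\to iv_l\mathcal I_1,
$$
and, after an integration by parts in $T$, $n^{-3}\mathcal B(\mathbf eD_lW,\ell)\to-iv_l(\mathcal I_0+\mathcal I_1)$. Here
$$
\mathcal I_k=\int e^{-2X-\frac23X^3}\operatorname*{Res}_{Z=0}\big(e^ZW_0\,\partial_T^k\partial_X^7\log Z\big)\,dX,
$$
the derivative $\partial_X$ is taken at fixed $T$, and the contour joins $\infty e^{2\pi i/3}$ to $\infty e^{-2\pi i/3}$. It remains to show that $\mathcal I_0\ne0$ and that $C_*=(\mathcal I_0+2\mathcal I_1)/\mathcal I_0$ is positive.

Direct differentiation gives
$$
\partial_X^7\log Z=64\sum_{j=3}^7c_j\frac{(j-1)!\,X^{3j-7}}{Z^j},\qquad(c_3,\dots,c_7)=(140,-420,245,-42,2).
$$
Let $m_k=\int X^ke^{-2X-\frac23X^3}dX$ and $m_k^+=m_k+2m_{k+1}+m_{k+2}$. Then
$$
\mathcal I_k=(-1)^k\,64\sum_{j=3}^7c_j\Big(m_{3j-7}+\frac4{j+k}\,m^+_{3j-7}\Big),\qquad k=0,1.
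$$
Put $\alpha=m_0$ and $\beta=m_1$. The recursion $m_{k+2}=-m_k+\frac k2m_{k-1}$ yields
$$
\begin{array}{c|ccccc}
k&2&5&8&11&14\\\hline
m_k&-\alpha&\beta-2\alpha&6\beta-6\alpha&39\beta-\frac{45}2\alpha&294\beta-\frac{177}2\alpha\\[2pt]
m_k^+&\alpha-\beta&\frac52\alpha-\frac72\beta&9\alpha-18\beta&39\alpha-120\beta&168\alpha-975\beta
\end{array}
$$
Summing up,
$$
\mathcal I_0=-\frac{128}{21}(14\alpha-11\beta),\qquad\mathcal I_1=-64\beta,\qquad C_*=\frac{14\alpha+10\beta}{14\alpha-11\beta}.
$$
Up to a common non-zero factor, $\alpha=\operatorname{Ai}(-2^{2/3})=0.43\ldots$ and $\beta=2^{-1/3}\operatorname{Ai}'(-2^{2/3})=0.29\ldots$. So $0<\beta/\alpha<1$, and the lemma follows.
\end{proof}

\begin{proposition}\label{step}
Let a good branch of order $N$ be given. Every subinterval of its interval of definition contains the interval of definition of a good branch of order $N+1$, along which no $\rho_m$ with $m\notin\tilde S$ is constant.
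\end{proposition}
\begin{proof}
Take $a_n\to\bar a$ as above. We first choose $n$ large, and then $\zeta$ small depending on $n$.

{\it Step 1. The new curve.} Write $\zeta=re^{i\phi}$, allowing both signs of $r$. Consider the equations
$$
\tilde F_l=0\ \ (l\in S),\qquad y=0,\qquad y_n=0,\qquad\tilde F_n/r=0.
$$
At $r=0$ they are solved by the old state at $a_n$, together with $\phi$ such that $\Ree(fe^{i\phi})=0$. Then $f_0=ife^{i\phi}$ is real and non-zero. The Jacobian with respect to $(I,\varphi,a,\phi)$ is invertible by (G1), \eqref{speed} and $f_0\ne0$. We get a curve of solutions analytic in $r$.

{\it Step 2. Neither $a$ nor any $\rho_m$, $m\notin\tilde S$, is constant on this curve.} Let a prime denote the derivative in $r$ at $r=0$. In both cases below we will check that $(I',\varphi',a')=O(1)$. Given this, differentiating $\tilde F_n/r=0$ yields $f_0\phi'=2n^4(1+o(1))$. Differentiating the other equations twice and using Lemma \ref{airy}, we get
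\begin{equation}\label{second}
\begin{gathered}
\partial_Iy\,I''=O(1),\qquad n^{-3}\partial_Iy_n\,I''=O(1),\\
\partial_I\bar F\,I''+\partial_\varphi\bar F\,\varphi''+\partial_a\bar F\,a''=4C_*n^7(\Ree v+o(1)).
\end{gathered}
\end{equation}
The first derivatives satisfy the same linear system with right-hand sides $0$, $0$ and $O(|b|)=o(1)$.

Suppose that $a$ is constant. Since $n^{-3}\partial_Iy_n\to-\partial_I\Omega/\Omega$, the limit of this system is
$$
\partial_Iy\,\delta I=0,\qquad\partial_I\Omega\,\delta I=0,\qquad\partial_I\bar F\,\delta I+\partial_\varphi\bar F\,\delta\varphi=t\Ree v.
$$
It has only the trivial solution $(\delta I,\delta\varphi,t)$. Indeed, the first two equations say that $\mathcal H\delta I$ is parallel to $\n$. Multiplying the third by $\n$ and using Lemma \ref{kodama}, \eqref{v} and (G5), we get $\delta I=0$. Then $t=0$ by (G4), and $\delta\varphi=0$ by (G3). Hence the first derivatives are $O(1)$, and \eqref{second} is impossible for large $n$.

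Suppose now that $\rho_m$ is constant. By Lemma \ref{rot} for $\tilde\Sigma$ (the matrix $\tilde{\mathcal H}$ is invertible, see Step 3), $dV=4\lambda_m\,dU$ along the curve. The function $\rho_n$ is constant too, and $I'$ is tangent to $\Sigma$, so $V'=4\lambda_nU'$. Thus $U'=V'=0$ and $I'=0$. Next, $I''$ is tangent to $\Sigma$ up to $O(1)$, and $d\rho_n=O(n^3)$. Therefore
$$
V''=4\lambda_mU'',\qquad4\lambda_nU''-V''=O(n^2).
$$
Since $1+|\lambda_m|\le Cn|\lambda_n-\lambda_m|$, we obtain $I''=O(n^3)$ uniformly in $m$. The equation $\partial_\varphi\bar F\,\delta\varphi+\partial_a\bar F\,\delta a=t\Ree v$ has only the trivial solution, because multiplication by $\n$ gives $\delta a=0$ by \eqref{nF}. So again the first derivatives are $O(1)$ and \eqref{second} is impossible.

{\it Step 3. The new branch is good.} By Step 2, $da/dr\ne0$ for small $r\ne0$. So the curve is a branch parametrized by $a$. The kernel of the full differential of our equations is the tangent line to the curve, and (G1) follows.

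By (B3), the matrix $\tilde{\mathcal H}$ at $r=0$ tends to $\operatorname{diag}(\mathcal H,-6)$ as $n\to\infty$. This gives (G2).

Put $w=(\Ree(b/f),1)\in\R^{\tilde S}$. By \eqref{exp},
\begin{equation}\label{cols}
\partial_\varphi\tilde F=(\partial_\varphi\bar F,0)+O(r),\qquad\partial_\phi\tilde F=rf_0w+O(r^2).
\end{equation}
By (T3), the dominant cusp persists, and $\tilde v\to(v,0)$ as $r\to0$. The vector $(\Ree v,0)$ is not in the span of $w$ and the columns of $(\partial_\varphi\bar F,0)$. This gives (G4).

By \eqref{cols}, $N$ eigenvalues of $\tilde M$ are close to those of $M$. The last one is $rf_0\sigma_n+O(r^2)$, where $\sigma_n$ is the Schur complement
$$
\sigma_n=dy_n\big(w-(\partial_\varphi\bar F,0)M^{-1}dy\,w\big).
$$
Lemma \ref{airy} shows that
$$
n^{-6}\sigma_n\to\frac{C_*}\Omega\,\partial_I\Omega\,e,\qquad e=\Ree v-\partial_\varphi\bar F\,M^{-1}\partial_Iy\Ree v.
$$
Here $e\ne0$ by (G4), $\partial_Iy\,e=0$ and $\n\cdot e=0$. If $\partial_I\Omega\,e$ were zero, then $\mathcal He$ would be parallel to $\n$, and $e\cdot\mathcal He=0$ would contradict (G2). Thus $\sigma_n\ne0$, and (G3) holds for one sign of $r$. We choose that sign.

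Finally, let $\mathcal D$ be the mean of $\langle aq_x^2-q_{xx}^2\rangle$ over all the angles. It is analytic in the actions up to $I_n=0$. By (B2) with $s=1$, at $I_n=0$ we have $\partial\mathcal D/\partial I_n=-2n^5+O(n^4)$, while the other derivatives are $O(1)$. By Lemma \ref{kodama}, $\tilde\n\cdot\tilde F=\mathcal D$ on $\tilde\Sigma$. The vector $\tilde{\mathcal H}^{-1}\tilde\n=n\big((0,-\frac16)+o(1)\big)$ is tangent to $\tilde\Sigma$. So the expression in (G5) equals $n^6(\frac13+o(1))\ne0$.
\end{proof}

\section{The limit $L\to\infty$}\label{s6}
It remains to show that locked states give rise to unstable waves of \eqref{KdV}. The resonances that were not used in the construction are dense in $a$. We do not avoid them, but control the modes concerned by their damping.

Fix a good branch of order $N\ge1$ produced by Proposition \ref{step}. On a subinterval where \eqref{speed} holds, the set $\{a:\dist(\rho_n,\Z)<n^{-2}\}$ has measure $O(n^{-2})$. Also, no $\rho_n$ with $n\notin S$ is constant. By the Borel-Cantelli lemma, there is a point $a^\circ$ at which
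\begin{equation}\label{dio}
\dist(\rho_n,\Z)\ge cn^{-2},\qquad n\notin S.
\end{equation}
Write $\p=(I,\varphi)$, and mark the values at $a^\circ$ by a circle. For $n\notin S$ put $w_n=z_ne^{-in\xi}$. By translation invariance, $\xi$ drops out of \eqref{z}, and near the state $\p^\circ$ we are left with
\begin{equation}\label{red}
\begin{gathered}
\dot I=\eb F,\qquad\dot\varphi=y+\eb G,\qquad\dot\vartheta=\Omega+\eb G_0=:\Omega_\eb,\\
\dot w_n=(i\Omega\rho_n+\eb\gamma_n)w_n+\eb R_n.
\end{gathered}
\end{equation}
Now $y$, $\Omega$, $\rho_n$ depend on $I$ and on $(|w_m|^2)$. The functions $F$, $G$, $G_0$ and the new $R$ are analytic in $(\p,\vartheta,w,a)$ for $w\in h^s$, $s\ge4$, and $R$ takes values in $h^{s-3}$.

\begin{lemma}\label{per}
For every small $\eta>0$ there is $\eb_0>0$ with the following property. If $|a-a^\circ|<\eta^2$ and $0<\eb<\eb_0$, then \eqref{red} has a periodic orbit on which $|\p-\p^\circ|+\|w\|_5\le C\eta$.
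\end{lemma}
\begin{proof}
We use $\vartheta$ as time, so that all right-hand sides are divided by $\Omega_\eb$. A bar denotes the mean in $\vartheta$. Let $\mathcal K$ be the closed convex set of continuous $2\pi$-periodic functions $(\p,w)$, with $w$ valued in $h^4$, such that
\begin{gather*}
|\bar\p-\p^\circ|\le\eta,\qquad|I-\bar I|\le\eta^2,\qquad|\varphi-\bar\varphi|\le\eta^{3/2},\\
|w_n|\le\min\{\eta^2n^{-7},\ \delta n^{-85/4}\}.
\end{gather*}
On $\mathcal K$ we have $\|w\|_5\le C\eta^2$ and $\|w\|_{20}\le C\delta$. We fix $\delta$ so small that $R$ is bounded in $h^{17}$ there. Then $|R_n|\le Cn^{-35/2}$.

Given an element of $\mathcal K$, evaluate $F,G,y,\Omega,\Omega_\eb,\rho_n,R_n$ on it, and define a new element as follows.

The new $w_n$ is the periodic solution of the resulting linear equation. If $n\ge\eta^{-1/6}$, the damping gives $|w_n|\le\sup|R_n|/|\gamma_n|\le Cn^{-43/2}$, which is within the required bound for small $\eta$. If $n<\eta^{-1/6}$, the mean of $\Omega\rho_n/\Omega_\eb$ differs from $\rho_n^\circ$ by $O(n^3\eta)=O(\eta^{1/6}n^{-2})$. So \eqref{dio} gives $|w_n|\le C_\eta\eb$, which suffices for small $\eb$.

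The new $\p-\bar\p$ is the mean-free primitive of the mean-free part of $(\eb F,y+\eb G)/\Omega_\eb$. Its two components are $O(\eb)$ and $O(\eta^2+\eb)$.

The new mean is $\bar\p-\Omega^\circ(\mathcal J^\circ)^{-1}\mathbf m$, where $\mathbf m$ is the mean of $(F,y+\eb G)/\Omega_\eb$. Since $\Omega^\circ\mathbf m=\mathcal J^\circ(\bar\p-\p^\circ)+O(\eta^{3/2})$, it lies within $O(\eta^{3/2})$ of $\p^\circ$.

We have defined a continuous map of $\mathcal K$ into itself. Its image is precompact, because each component is equicontinuous and the tails of $w$ are uniformly small. By Schauder's theorem there is a fixed point. At this point $\mathbf m=0$, so it solves \eqref{red}.
\end{proof}

This periodic orbit corresponds to a modulated travelling wave of \eqref{KdV}.

\begin{lemma}\label{unst}
If $\eta$ and $\eb_0$ are small enough, this wave has at least $N$ Lyapunov exponents larger than $c\sqrt\eb$, with $c>0$ independent of $\eb$.
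\end{lemma}
\begin{proof}
Linearize \eqref{red} along the orbit. Put $\mu=\sqrt\eb$ and $\psi=(\delta\varphi,\delta\vartheta)$. Let $\chi(\vartheta)$ be a periodic primitive of $\partial_{(\varphi,\vartheta)}(F-\bar F)/\Omega$, evaluated at $\p^\circ$, $a^\circ$ and $w=0$. Define $J$ and $E\in\ell^2$ by
$$
\delta I=\mu J+\mu^2\chi\psi,\qquad2\Ree(\bar w_n\delta w_n)=\mu E_n.
$$
Let $\mathbf u=(J,\psi)$ and $Z=|\mathbf u|+\|E\|+\|\delta w\|_4$. The term with $\chi$ removes the oscillating coefficients, and we get
\begin{gather*}
\mu^{-1}\dot{\mathbf u}=\mathcal M\mathbf u+O(\|E\|+\|\delta w\|_4)+O((\eta+\mu)Z),\\
\mathcal M\mathbf u=(\partial_\varphi\bar F\,\delta\varphi,\ \partial_Iy\,J,\ \partial_I\Omega\,J),
\end{gather*}
where $\mathcal M$ is evaluated at $a^\circ$. The equations for $\delta w$ and $E$ have the form \eqref{var}. In them, the variation of $\Omega\rho_n$ is $O(n\mu Z)$, and $\|w\|_5\le C\eta$. Absorbing $dR$ by the damping as before, we find
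\begin{align*}
\tfrac d{dt}\|\delta w\|_4^2&\le C\mu(\eta+\mu)Z^2,\\
\tfrac d{dt}\|E\|^2&\le C\mu\|E\|\,\|\delta w\|_4+C\mu(\eta+\mu)Z^2.
\end{align*}

The non-zero eigenvalues of $\mathcal M$ are the positive and negative square roots of the eigenvalues of $M$. By (G3), there are an invariant splitting $\mathbf u=\mathbf u_++\mathbf u_-$, with $\mathbf u_+$ in a space of dimension $N$, a scalar product and $c>0$ such that
$$
(\mathcal M\mathbf u_+,\mathbf u_+)\ge3c|\mathbf u_+|^2,\qquad(\mathcal M\mathbf u_-,\mathbf u_-)\le c|\mathbf u_-|^2.
$$
Let $\mathcal Q=|\mathbf u_+|^2-|\mathbf u_-|^2-A\|E\|^2-A^2\|\delta w\|_4^2$. Then
\begin{multline*}
\frac{\dot{\mathcal Q}}{2\mu}-2c\mathcal Q\ge c|\mathbf u|^2+2cA\|E\|^2+2cA^2\|\delta w\|_4^2\\
-C|\mathbf u|(\|E\|+\|\delta w\|_4)-CA\|E\|\,\|\delta w\|_4-CA^2(\eta+\mu)Z^2.
\end{multline*}
The right-hand side is non-negative if $A$ is large and then $\eta$, $\mu$ are small. Hence every non-zero variation in the $N$-dimensional space $\{\delta w=0,\ \mathbf u_-=0\}$ grows at least like $e^{2c\mu t}$.

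The monodromy operator over the period $T$ is compact. If it had fewer than $N$ eigenvalues of modulus at least $e^{2c\mu T}$, counted with multiplicity, then one of these variations would lie in the complementary spectral subspace and would grow more slowly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal U$ be the interval from Proposition \ref{base}. Applying Proposition \ref{step} $N$ times, we find a good branch of order $N$ inside any subinterval of $\mathcal U$. By Lemmas \ref{per} and \ref{unst}, the required waves exist for all $a$ in an open dense set $\mathcal U_N\subset\mathcal U$ and all large $L$. In the time scale of \eqref{KS}, their exponents exceed $Lc\sqrt\eb=c\sqrt L$.

If $u$ solves \eqref{KS} with parameters $(a,L)$ and $k\in\mathbb N$, then $k^3u(k^4t,kx)$ solves it with parameters $(k^2a,kL)$. The union of the dilations of an interval by the factors $k^2$ contains a half-line. So $\bigcup_kk^2\mathcal U_1\supset(a_0,\infty)$ for some $a_0$, and we take $\mathcal O_N=(a_0,\infty)\cap\bigcup_kk^2\mathcal U_N$.

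Finally, each wave is a fixed point of the time-$T$ map composed with a shift in $x$. The local unstable manifold of this fixed point has dimension at least $N$. Its points lie on complete bounded trajectories, so it is contained in $\mathcal A(a,L)$.
\end{proof}

\begin{remark}
On a wave of order $N$, all $N+2$ actions stay bounded away from zero as $L\to\infty$. Hence, for generic $a>a_0$, the rescaled attractors accumulate on potentials with arbitrarily many open gaps. Averaging over all the KdV angles misses these states. By \eqref{exp}, it predicts that the last gap closes at a rate of order $n^4$.
\end{remark}

\begin{remark}
There is no conflict with the simulations quoted in the Introduction, since our waves are unstable and the resonant terms are exponentially small in $n^3$. We expect the residual set that we construct to have measure zero. We do not know whether the dimension is unbounded for every large $a$, or whether the attractor carries chaotic dynamics for all large $L$.
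\end{remark}

\end{document}
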